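\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ND}{\mathrm{OPT}_{\mathrm{nd}}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\Search}{\textnormal{\textsc{Search}}}
\newcommand{\ps}{\widetilde\psi}

\title{Fair Team Contracts by Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A team contract is fair if no member gains from trading success shares with another member, once efforts have adjusted. For submodular rewards, Chen, Castiglioni, and Li gave a deterministic value-oracle algorithm that earns a $(\Gamma-\eps)$ fraction of the optimal fair revenue, where $\Gamma\approx0.24988$. We give a short, self-contained proof of a stronger statement: a $(1/4-\eps)$ fraction can be earned with equal shares, in time polynomial in the number of agents and in $1/\eps$. The algorithm is an add-and-remove local search, and its analysis adds up the inequalities left by two failed runs. We also shorten their proof that equal shares lose a tight factor of about $1.445$.
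\end{abstract}

\section{Introduction}

Algorithmic contract theory asks how a principal should pay for effort that she cannot observe. In the team setting of \citet{babaioff2006} and \citet{defk2023}, several agents work on one project, and each is promised a share of its proceeds. The share needed to make an agent work depends on who else works, so choosing the team is a combinatorial problem.

\citet{ccl2025} added the requirement that no team member envy the share of another. Their main algorithmic theorem approximates the optimal fair revenue within a factor of $0.249$ when rewards are submodular. Its proof is long. It searches exhaustively over small teams and runs a seeded distorted greedy algorithm for large ones. It then converts the greedy objective into revenue through two nested deletion procedures and an integral identity. Finally, it optimizes a transcendental function and controls the finite-size errors.

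This paper proves the theorem without any of these steps. The idea is to hire an agent only if she brings in enough to justify the share she takes, however low her cost may be.

\begin{example}\label{ex:floor}
The principal wants revenue $0.2$ and offers every hired agent the share $1/12$. Suppose that she hires $k$ agents who are willing to work at this share, each with marginal contribution at least $0.075$. The reward is then at least $0.075k$, and her revenue is at least $0.075k(1-k/12)$. This is at least $0.2$ for every $k$ from $4$ to $8$.
\end{example}

A search that adds one such agent at a time cannot jump over this window of team sizes. It therefore either reaches the target or gets stuck at a small team of low reward. We show that it can get stuck at every share only when the target is above roughly a quarter of the optimal fair revenue.

\subsection{Model}

A set $S$ of working agents produces the expected reward $f(S)$, where $f$ is monotone and submodular. Agent $i$ pays a cost $c_i$ if she works, and receives a share $\alpha_i$ of the reward. A contract is \emph{fair} if, whenever two members exchange shares and the team settles into a new equilibrium, neither of the two is better off. A contract is \emph{non-discriminatory} if all members have the same share, and such contracts are always fair. We write $\OPT$ for the optimal fair revenue and $n$ for the number of agents. Section~\ref{sec:model} gives the formal definitions.

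\subsection{Our Results}

Theorem~4 of \citet{ccl2025}, in its formal version, says that for every fixed $\eps>0$ a deterministic polynomial-time value-oracle algorithm finds a fair contract with revenue at least $(\Gamma-\eps)\OPT$. Here $\Gamma\approx0.24988$ is an explicit constant. We prove the following.

\medskip
\noindent\textbf{Theorem 1. (Theorem~\ref{thm:main})} \emph{For submodular rewards, a deterministic value-oracle algorithm finds a non-discriminatory contract with revenue at least $(1/4-\eps)\OPT$, in time polynomial in the input size and $1/\eps$.}
\medskip

Since $\Gamma<1/4$, this implies their theorem in full. Appendix~\ref{app:gamma} recalls the definition of $\Gamma$ and checks this inequality. The gain in the constant is tiny, but the statement is stronger in two other ways. The output always has equal shares. Moreover, the algorithm uses $O(n^3\eps^{-3}\log n)$ queries, whereas the original enumerates all teams of up to $\lceil1000/\eps\rceil$ agents.

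Separately, we give a shorter proof of their Theorem~2. Our main proof does not use it.

\medskip
\noindent\textbf{Theorem 2. (Theorem~\ref{thm:gap})} \emph{For submodular rewards, and also for additive rewards, the worst-case ratio of optimal fair revenue to optimal non-discriminatory revenue is $1+\rho$, where $\rho\approx0.445$ is the root of $\rho^3-\rho^2-2\rho+1$ in $(0,1)$.}

\subsection{Our Techniques}

\noindent\textbf{Prices with a Floor.}
Given a revenue target $R$ and a common share $\beta$, we give agent $i$ the price $\max\{c_i/\beta,\,9R\beta/2\}$. We add agents whose marginal contributions exceed their prices, and remove agents whose marginal contributions fall below them. The first term of the price makes the team willing to work. The second is the floor of Example~\ref{ex:floor}: it guarantees revenue $R$ as soon as the total share lies in $[1/3,2/3]$. If the search fails, then no set of agents is worth much more than its price plus $3R/2$.

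\medskip
\noindent\textbf{Two Failed Searches.}
Take a fair contract with total share $x$ and smallest share $L$. Unless a single agent already earns a quarter of its revenue, all its shares lie in $[L,4L/3]$. Ignoring rounding, a failed search at share $2L$ bounds the team's reward by its price plus $3R/2$. That price is at most $9Rx$ plus an excess due to agents with large contributions, and a failed search at share $4L$ bounds the excess by another $3R/2$. The revenue is thus at most $(1-x)(3+9x)R\le4R$.

\medskip
\noindent\textbf{Interpolating Team Sizes.}
For Theorem~2, we observe that the fraction kept by the principal at a common share is affine in the team size. Averaging over two sizes eliminates the share from the comparison with the fair revenue. This works directly for submodular rewards, with no reduction to the additive case.

\subsection{Related Work}

\paragraph{Fairness in contract design.}
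The closest work is \citet{ccl2025}, whose fairness notion adapts that of \citet{velez2016}. The inequality in Lemma~\ref{lem:fair} and the minimum-share structure in Corollary~\ref{cor:share} are theirs, and we reprove both. We also follow them in comparing equal-share contracts directly with the fair optimum, after disposing of a dominant agent. The candidate teams and the tight instance in Section~\ref{sec:gap} are theirs too. \citet{fgps2026} approximate the optimal equal-pay contract within a constant factor, also for combinatorial actions. Both papers rely on the distorted greedy algorithm of \citet{harshaw2019}. The loss of equal pay against unconstrained contracts is studied by \citet{fgps2026} and \citet{ding2026}.

\paragraph{Team and combinatorial contracts.}
Pricing the agents, and deleting those whose marginal contribution is below their price, goes back to \citet{defk2023}. Reward minus the sum of $c_i/\alpha_i$ is the known potential of the effort game \citep{deo2024,defk2025}, and the latter paper also uses the device of doubling shares. For unconstrained contracts, the value-oracle approximation factor was improved to about $6.128$ by \citet{fss2026} and to $2.311$ by \citet{dltw2026}. The last algorithm alternates pruning with greedy refilling, which resembles our search. The contracts in these works need not be fair.

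\paragraph{Submodular maximization.}
Requiring a minimum gain per move is the usual way to make local search polynomial \citep{fmv2011}. A threshold on marginals, under which either the solution fills up or all remaining elements are of little value, is standard for cardinality constraints \citep{bmkk2014}. Our contribution is to combine this threshold and the incentive constraint in a single price, and to bound the fair optimum by two failed searches. None of the cited results is used as a black box.

\section{Model}\label{sec:model}

The agents are $[n]=\{1,\dots,n\}$, with costs $c_i\ge0$. The reward function $f:2^{[n]}\to[0,1]$ is monotone, satisfies $f(\emptyset)=0$, and is accessed through a value oracle. We write $S+i$ and $S-i$ for adding and removing an agent, $f(i)=f(\{i\})$, and $f(i\mid S)=f(S+i)-f(S)$. For a vector $w$, we write $w(S)=\sum_{i\in S}w_i$.

\paragraph{Team Contracts.}
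A contract $(S,\alpha)$ consists of a team $S\subseteq[n]$ and shares $\alpha_i\in[0,1]$ for $i\in S$. A set $E\subseteq S$ of working agents is an \emph{equilibrium} if
\[
\alpha_i f(i\mid E-i)\ge c_i\quad\text{for all } i\in E,
\qquad
\alpha_i f(i\mid E)<c_i\quad\text{for all } i\in S\setminus E.
\]
In particular, an indifferent agent works. The contract is \emph{feasible} if $S$ itself is an equilibrium, and its revenue is then $\rev(S,\alpha)=(1-\alpha(S))f(S)$.

\begin{definition}[Fair Contracts]\label{def:fair}
A feasible contract $(S,\alpha)$ is \emph{fair} if, for all $i,j\in S$, the contract obtained by exchanging $\alpha_i$ and $\alpha_j$ has an equilibrium $E$ such that
\[
\alpha_i f(S)-c_i\ge\alpha_j f(E)-c_i\mathbf 1[i\in E],
\qquad
\alpha_j f(S)-c_j\ge\alpha_i f(E)-c_j\mathbf 1[j\in E].
\]
\end{definition}

A feasible contract with equal shares is \emph{non-discriminatory}. It is fair, because one can take $E=S$. Let $\OPT$ and $\ND$ be the largest revenues of fair and of non-discriminatory contracts. The empty contract is allowed, so both are nonnegative.

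\paragraph{Submodular Rewards.}
Throughout, $f$ is submodular: $f(i\mid S)\le f(i\mid T)$ whenever $T\subseteq S$. Adding agents one at a time gives the standard inequalities
\begin{align}
f(Q)&\le f(T)+\sum_{i\in Q\setminus T}f(i\mid T) &&\text{for all } Q,T\subseteq[n],\label{eq:upper}\\
f(Q)&\ge\sum_{i\in Q}f(i\mid S-i) &&\text{for all } Q\subseteq S\subseteq[n].\label{eq:lower}
\end{align}
We never use the bound $f\le1$, so we may divide $f$ and all costs by a common positive number.

\section{Properties of Fair Contracts}\label{sec:properties}

All that the approximation needs from fairness is one inequality.

\begin{lemma}\label{lem:fair}
If $(S,\alpha)$ is fair, then $\alpha_j f(S-j)\le\alpha_i f(S)$ for all $i,j\in S$.
\end{lemma}

\begin{proof}
If $\alpha_j\le\alpha_i$, this follows from monotonicity. Otherwise, let $E$ be the equilibrium given by Definition~\ref{def:fair}. The exchange lowers only the share of $j$. By feasibility and submodularity, every other member is willing to work whichever teammates work, so $E\supseteq S-j$. The condition for $i$ then reads $\alpha_i f(S)\ge\alpha_j f(E)\ge\alpha_j f(S-j)$.
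\end{proof}

If $f(i)>c_i$, hiring $i$ alone at the share $c_i/f(i)$ earns $f(i)-c_i$. The next lemma says that a fair contract which beats all these singleton contracts by a factor of four has small and nearly equal shares.

\begin{lemma}\label{lem:equal}
Let $R\ge0$ satisfy $f(i)-c_i\le R$ for all $i$. Let $(S,\alpha)$ be a fair contract with positive revenue and smallest share $L$. Then $\rev(S,\alpha)\le nR$. If $\rev(S,\alpha)\ge4R$, then $L\le1/12$ and all shares are at most $4L/3$.
\end{lemma}

\begin{proof}
Let $x=\alpha(S)<1$ and $K=|S|$, and fix $i\in S$. Feasibility gives $c_i\le\alpha_i f(i)$, so $(1-\alpha_i)f(i)\le R$. Since $1-x\le(1-(x-\alpha_i))(1-\alpha_i)$ and $x-\alpha_i\ge(K-1)L$, we get
\begin{equation}\label{eq:single}
(1-x)f(i)\le\bigl(1-(K-1)L\bigr)R\le R.
\end{equation}
Summing over $i\in S$ gives $\rev(S,\alpha)\le K(1-(K-1)L)R\le nR$. In particular, $R>0$.

Suppose that $(1-x)f(S)\ge4R$. Then $K(1-(K-1)L)\ge4$. This forces $L\le1/12$, since otherwise the left side is at most $K(13-K)/12\le7/2$. Also, \eqref{eq:single} gives $f(i)\le f(S)/4$, so $f(S-i)\ge\frac34f(S)$. Comparing $i$ with a lowest-paid member in Lemma~\ref{lem:fair} yields $\alpha_i\le4L/3$.
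\end{proof}

Lemma~\ref{lem:fair} also gives the minimum-share structure, which we use only for the tight instance in Section~\ref{sec:gap}.

\begin{corollary}\label{cor:share}
Suppose that $f(S)>0$ and $r_i=c_i/f(i\mid S-i)\le1$ for all $i\in S$, where $0/0=0$. Let $\mathcal L=\max_{j\in S}r_jf(S-j)/f(S)$. The shares $\alpha_i=\max\{r_i,\mathcal L\}$ are fair, and every fair contract on $S$ pays each member at least as much.
\end{corollary}

\begin{proof}
The lower bound follows from feasibility and Lemma~\ref{lem:fair}. For fairness, it suffices to consider a pair with $\alpha_i<\alpha_j$. Then $\alpha_j=r_j$, so $E=S-j$ is an equilibrium after the exchange. We have $\alpha_if(S)\ge\mathcal Lf(S)\ge\alpha_jf(E)$ and $\alpha_jf(S)-c_j=\alpha_jf(E)\ge\alpha_if(E)$.
\end{proof}

\section{Computing Approximately Optimal Fair Contracts}\label{sec:algorithm}

\begin{theorem}[Approximation for Submodular Rewards]\label{thm:main}
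For every $\eps\in(0,1)$, Algorithm~\ref{alg:main} returns a non-discriminatory, and hence fair, contract with revenue at least $(1/4-\eps)\OPT$. It is deterministic, makes $O(n^3\eps^{-3}\log n)$ value queries, and runs in polynomial time.
\end{theorem}

Let $N=\lceil n/\eps\rceil$. Algorithm~\ref{alg:search} tries to reach a revenue target at a given common share. Algorithm~\ref{alg:main} starts from the best singleton and raises the target until the search fails at every share on a grid. All ties are broken by index.

\begin{algorithm}[ht]
\caption{$\Search(R,\beta)$, for a target $R>0$ and a share $\beta\in(0,1/3]$}\label{alg:search}
\DontPrintSemicolon
$T\gets\emptyset$, and $w_i\gets\max\{c_i/\beta,\ 9R\beta/2\}$ for every agent $i$\;
\While{true}{
  \lWhile{some $i\in T$ has $f(i\mid T-i)<w_i$}{$T\gets T-i$}
  \lIf{$(1-\beta|T|)f(T)\ge R$}{\Return the team $T$ with common share $\beta$\label{line:test}}
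  \lIf{some $i\notin T$ has $f(i\mid T)\ge w_i+R/N$}{$T\gets T+i$}
  \lElse{\Return failure}
}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Approximation algorithm}\label{alg:main}
\DontPrintSemicolon
\lIf{$f(i)\le c_i$ for all $i$}{\Return the empty contract}
$C\gets$ the singleton contract with revenue $R_0=\max_i\,(f(i)-c_i)$\;
\While{true}{
  $R\gets(1+\eps)\rev(C)$\;
  Run $\Search(R,\,j/(6N))$ for $j=1,\dots,2N$\;
  \lIf{some run returns a contract}{$C\gets$ that contract}
  \lElse{\Return $C$}
}
\end{algorithm}

\subsection{The Local Search}

\begin{lemma}\label{lem:search}
$\Search(R,\beta)$ stops after $O(N)$ additions and removals. If it returns a contract, then that contract is feasible and has revenue at least $R$. If it fails, then its prices satisfy
\begin{equation}\label{eq:fail}
f(Q)-w(Q)\le(3/2+\eps)R\qquad\text{for all } Q\subseteq[n].
\end{equation}
\end{lemma}

\begin{proof}
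At Line~\ref{line:test}, every $i\in T$ has $\beta f(i\mid T-i)\ge\beta w_i\ge c_i$. So a returned contract is feasible, and it has revenue at least $R$ by the test.

The potential $f(T)-w(T)$ starts at zero. It increases with every removal, and by at least $R/N$ with every addition. Writing $s=\beta|T|$ for the total share, we therefore always have
\[
f(T)\ge w(T)\ge\tfrac92Rs.
\]
If $s\in[1/3,2/3]$, then $(1-s)f(T)\ge\frac92Rs(1-s)\ge R$, and the test in Line~\ref{line:test} succeeds. The value of $s$ starts at zero and grows by at most $\beta\le1/3$ between consecutive tests, so it cannot skip this interval. Hence every unsuccessful test has $s<1/3$, and consequently
\begin{equation}\label{eq:small}
f(T)<R/(1-s)<3R/2.
\end{equation}

In particular, the potential is below $3R/2$ before each addition. So there are at most $3N/2+1$ additions, and no more removals than additions. On failure, \eqref{eq:small} holds and $f(i\mid T)<w_i+R/N$ for all $i\notin T$. Then \eqref{eq:upper} gives $f(Q)\le3R/2+w(Q)+nR/N$, which implies \eqref{eq:fail}.
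\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
If $f(i)\le c_i$ for all $i$, then $\OPT=0$ by Lemma~\ref{lem:equal}. Otherwise, the same lemma gives $\OPT\le nR_0$. The contract $C$ is always non-discriminatory, and each update multiplies its revenue by at least $1+\eps$. There are thus at most $1+\log_{1+\eps}n$ rounds. Each round has $2N$ searches of $O(N)$ moves, and each move needs $O(n)$ queries and arithmetic operations. This proves the complexity bounds.

Let $R\ge R_0$ be the target in the last round, when all searches fail. Rescale $f$ and the costs so that $R=1$. We show that every fair contract $(S,\alpha)$ has revenue at most $4+3\eps$. We may assume that its revenue is at least $4$. By Lemma~\ref{lem:equal}, its shares then lie in $[L,4L/3]$ for some $L\le1/12$. Put $x=\alpha(S)<1$ and $m_i=f(i\mid S-i)$.

\paragraph{Choosing two searches.}
Let $\ell$ be the smallest positive multiple of $1/(12N)$ with $\ell\ge L$, and let $b_i=\max\{\alpha_i,\ell\}$ for $i\in S$. Then $\ell\le1/12$ and
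\[
\ell\le b_i\le4\ell/3,\qquad c_i\le b_im_i,\qquad b(S)\le x+\eps/12.
\]
The shares $2\ell$ and $4\ell$ are both on the grid, so \eqref{eq:fail} holds for both price vectors
\[
w_i=\max\Bigl\{\frac{c_i}{2\ell},\,9\ell\Bigr\},
\qquad
w_i'=\max\Bigl\{\frac{c_i}{4\ell},\,18\ell\Bigr\}.
\]

\paragraph{Comparing the prices.}
Let $Q=\{i\in S: m_i>18\ell\}$. For $i\in S\setminus Q$, both terms in $w_i$ are at most $9b_i$, so $w_i\le9b_i$. For $i\in Q$, both terms in $w_i$ are at most $b_im_i/(2\ell)$, and $w_i'\le\max\{m_i/3,18\ell\}\le m_i/3+12\ell$. Hence
\[
w_i\le9b_i+\frac{b_i}{2\ell}(m_i-18\ell)\le9b_i+\frac23(m_i-18\ell)\le9b_i+m_i-w_i'.
\]
Summing over $S$ and using \eqref{eq:lower}, we obtain $w(S)\le9b(S)+f(Q)-w'(Q)$.

\paragraph{Adding the two failures.}
Apply \eqref{eq:fail} to $S$ with prices $w$, and to $Q$ with prices $w'$:
\[
f(S)\le\bigl[f(S)-w(S)\bigr]+\bigl[f(Q)-w'(Q)\bigr]+9b(S)\le3+9x+3\eps.
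\]
Therefore
\[
\rev(S,\alpha)\le(1-x)(3+9x)+3\eps=4-(1-3x)^2+3\eps\le4+3\eps.
\]
The returned contract has revenue $1/(1+\eps)$, which is at least $\OPT/\bigl((1+\eps)(4+3\eps)\bigr)\ge(1/4-\eps)\OPT$.
\end{proof}

\section{Loss of Non-discrimination}\label{sec:gap}

Let $\rho$ be the root of $\rho^3-\rho^2-2\rho+1$ in $(0,1)$. This polynomial decreases on $(0,1)$ and equals $1/729$ at $4/9$, so $\rho>4/9$. The defining equation can be written as $\rho(2-\rho)(1+\rho)=1$.

\begin{theorem}[\citealp{ccl2025}]\label{thm:gap}
For submodular rewards, $\OPT\le(1+\rho)\ND$. Equality holds in an additive instance with two agents.
\end{theorem}

\begin{proof}
Take a fair contract $(S,\alpha)$ with revenue $V>0$, and rescale so that $f(S)=1$. Let $h$ be a member with the largest share $p$, and put $k=|S|-1$, $\theta=f(S-h)$ and $D=\ND$. By Lemma~\ref{lem:fair}, every share is at least $\theta p$, so $V\le1-p-kp\theta$. If $k=0$ or $\theta=1$, the contract is already non-discriminatory. Assume therefore that $k\ge1$ and $\theta<1$.

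Add the agents of $S-h$ in any order, and let $J$ consist of the $j$ agents with the largest increments. By submodularity, $f(J)\ge\theta u$ for $u=j/k$, and so $f(J+h)\ge Z(u):=1-\theta+\theta u$. The team $J+h$ is feasible at the common share $p$. Hence
\[
1-p-kpu\le D/Z(u)\qquad\text{for } u\in\{0,1/k,\dots,1\}.
\]
The left side is affine in $u$ and is at least $V$ at $u=\theta$. So if $\theta=(1-\lambda)u+\lambda v$ for two such points $u,v$ and some $\lambda\in[0,1]$, then
\begin{equation}\label{eq:interp}
V\le D\Bigl(\frac{1-\lambda}{Z(u)}+\frac{\lambda}{Z(v)}\Bigr).
\end{equation}
The points $0$ and $1$ give $V\le(1+\theta)D$. It remains to treat $\theta>\rho$.

\paragraph{Case $k=1$.}
Let $s\ge\theta p$ be the other member's share. Hiring both members gives $D\ge1-2p$, and hiring the other member alone gives $D\ge\theta(1-s)$. Since $V=1-p-s$,
\[
(2-\theta)V=(1-2p)+(1-\theta)(1-s)-(s-\theta p)\le D/\theta.
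\]
Thus $V\le D/(\rho(2-\rho))=(1+\rho)D$.

\paragraph{Case $k\ge2$.}
Let $u=\lfloor k/2\rfloor/k\in[1/3,1/2]$. If $\theta\ge u$, apply \eqref{eq:interp} to $u$ and $1$. The factor is $1+\theta(1-\theta)/Z(u)$. This is at most $13/9$, because $4Z(u)\ge4-3\theta=9\theta(1-\theta)+(2-3\theta)^2$. If $\theta<u$, apply \eqref{eq:interp} to $0$ and $u$. Then $\lambda=\theta/u>8/9$, $Z(0)\ge1/2$, and $Z(u)\ge1-u(1-u)\ge3/4$. The factor is at most $2-2\lambda/3<13/9$. Finally, $13/9<1+\rho$.

\paragraph{Tightness.}
Let $f$ be additive with $f(1)=\rho$ and $f(2)=1-\rho$. Choose the costs so that $r_1=\rho^2/(1+\rho)$ and $r_2=\rho/(1+\rho)$. In Corollary~\ref{cor:share} we have $\mathcal L=r_1$, so the shares $(r_1,r_2)$ are fair, and they earn $1-\rho$. The best equal-share contracts on the three nonempty teams earn $\rho(1-r_1)$, $(1-\rho)(1-r_2)$, and $1-2r_2$. Each of these equals $(1-\rho)/(1+\rho)$.
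\end{proof}

\section{Conclusions}

A local search with a floor on prices earns a $(1/4-\eps)$ fraction of the optimal fair revenue, and it never needs unequal shares. The analysis uses only two of the failed searches, and we do not claim that $1/4$ is tight for the algorithm. It would be interesting to determine the best ratio achievable with value queries, and whether reaching it requires unequal shares.

\section*{Disclosure of AI Use}

This paper, including its proofs, was written by an AI system.

\appendix

\section{Comparison with the Constant $\Gamma$}\label{app:gamma}

This appendix plays no part in the proof of Theorem~\ref{thm:main}. It only confirms that the constant of \citet{ccl2025} is below $1/4$. They define
\[
\Gamma=\max_{t>0}\,(1-e^{-t})\,\ps\Bigl(\frac{t^2}{1-e^{-t}}\Bigr),
\qquad
\ps(P)=\Bigl(\int_0^1\frac{dz}{H(Pz)}\Bigr)^{-1},
\]
where $H(y)=1-y$ for $y\le1/2$ and $H(y)=1/(4y)$ for $y\ge1/2$.

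Put $g(t)=t/(1-e^{-t})=\frac t2+\frac t2\coth\frac t2$ and $P=tg(t)$. The function $g$ is convex and satisfies $g(t)\ge1+t/2$. The quantity being maximized equals $t^2/I(P)$, where
\[
I(P)=\int_0^P\frac{dy}{H(y)}=
\begin{cases}
-\ln(1-P), & P\le1/2,\\
2P^2+\ln2-1/2, & P\ge1/2.
\end{cases}
\]
So it suffices to show that $I(P)>4t^2$ for all $t>0$.

\paragraph{Case $P\le1/2$.}
Since $P\ge t+t^2/2$, we have $t<0.42$. If $t\le1/4$, then $I(P)>P>t\ge4t^2$. Otherwise, the tangent to $-\ln(1-P)$ at $P=1/2$ gives
\[
I(P)-4t^2\ge\ln2-1+2P-4t^2\ge\ln2-1+2t-3t^2.
\]
The right side is concave, and it is positive at both $t=1/4$ and $t=0.42$.

\paragraph{Case $P\ge1/2$.}
The convex function $2g^2$ has value $3.2295\ldots$ and slope $2.9615\ldots$ at $t=1/2$, so $2g(t)^2\ge1.748+2.961t$ for $t>0$. Using $\ln2-1/2>0.1931$ and the AM--GM inequality,
\[
\frac{I(P)}{t^2}\ge1.748+2.961t+\frac{0.1931}{t^2}
\ge1.748+3\bigl(1.4805^2\cdot0.1931\bigr)^{1/3}
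>1.748+3\cdot0.7508>4.
\]

\end{document}
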